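\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Pw}{\mathcal{P}(\omega)}

\title[A 1-separably injective space without $\ell_\infty$]{A short proof that a 1-separably injective space need not contain $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es and Koszmider proved that if $\Pw/fin$ has an $\omega_2$-chain, as it does under Martin's axiom and the negation of the continuum hypothesis, then some infinite-dimensional $1$-separably injective space $C(\K)$ has no subspace isomorphic to $\ell_\infty$. We give a short proof. It rests on the following fact: if $\ell_\infty$ embeds into the space of continuous functions on the Stone space of a Boolean algebra with the weak Freese--Nation property, then $\Pw$ has that property too.
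\end{abstract}

\maketitle

\section{Introduction}

A real Banach space $\mathcal X$ is $1$-separably injective if every operator into $\mathcal X$ from a subspace of a separable Banach space has an extension of the same norm to the whole space. For a compact Hausdorff space $\K$, the space $C(\K)$ has this property exactly when $\K$ is an $F$-space, that is, when disjoint open $F_\sigma$ subsets of $\K$ have disjoint closures \cite[Proposition 4.2]{sepiny}.

Infinite-dimensional injective spaces contain $\ell_\infty$ by a theorem of Rosenthal \cite{Rosenthal}. Under the continuum hypothesis, work of Lindenstrauss \cite{Lindenstrauss} gives the same conclusion for infinite-dimensional $1$-separably injective spaces; see \cite{book}. Avil\'es and Koszmider \cite{AK} showed that this statement is independent of ZFC. They proved that if $\Pw/fin$ contains an $\omega_2$-chain, then $\ell_\infty$ does not embed into $C(\K)$ for the Stone space $\K$ of any tightly $\sigma$-filtered Boolean algebra, and such a $\K$ can be an infinite $F$-space. Earlier, Dow and Hart \cite[Theorem 5.10]{DowHart} had consistently obtained an infinite compact zero-dimensional $F$-space with no continuous map onto $\beta\omega$.

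We reprove both the general theorem of \cite{AK} and its application to separable injectivity (Theorem~\ref{notellinfty} and Corollary~\ref{main}). The argument in \cite{AK} works with alternating sums of many functions, their number depending on the distortion of the embedding. To control these sums it uses a $\Delta$-system lemma, interpolation for Boolean equations in many variables, compact spaces of ideals and filters, and two symmetry principles, one for the algebra and one for the norm. None of this is needed if one first reduces the distortion. A copy of $\ell_\infty$ then yields a disjointness-preserving map from $\Pw$ to the clopen sets (Lemma~\ref{disjoint}), and from then on it is enough to separate two disjoint sets at a time.

The key notion is the weak Freese--Nation property, studied by Heindorf and Shapiro \cite{HS} and by Fuchino, Koppelberg and Shelah \cite{FKS}. Tightly $\sigma$-filtered algebras have it, the map just mentioned passes it on to $\Pw$, and there it rules out $\omega_2$-chains modulo finite sets. The first and last of these facts are known, and we include their proofs. The contribution of this note is the middle step, Theorem~\ref{transfer}. It combines the blocking argument of James \cite{James}, in the form used for $\ell_\infty$ by Partington \cite{Partington}, with a variant of the retract argument of \cite[Lemma 2.7]{FKS}. Apart from textbook facts, the only result used without proof in Corollary~\ref{main} is the characterization of $F$-spaces quoted in the first paragraph.

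\section{Tightly $\sigma$-filtered Boolean algebras}

We identify the elements of a Boolean algebra with the clopen subsets of its Stone space, whose points are the ultrafilters. The subalgebra generated by $X$ is $\langle X\rangle$. We say that $c$ \emph{separates $a$ from $b$} if $a\leq c$ and $c\wedge b=0$. The following notion is due to Koppelberg \cite{Koppelberg}. Conditions (1) and (2) spell out the push-out diagrams used to define it in \cite{AK}.

\begin{defn}\label{tight}
A Boolean algebra $\B$ is tightly $\sigma$-filtered if it has an increasing chain of subalgebras $(B_\alpha)_{\alpha\leq\xi}$, continuous at limits, with $B_0=\{0,1\}$ and $B_\xi=\B$, and countable subalgebras $(S_\alpha)_{\alpha<\xi}$ such that, for $R_\alpha=B_\alpha\cap S_\alpha$,
\begin{enumerate}
\item $B_{\alpha+1}=\langle B_\alpha\cup S_\alpha\rangle$;
\item if $s\in S_\alpha$ and $b\in B_\alpha$ are disjoint, then an element of $R_\alpha$ separates $s$ from $b$.
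\end{enumerate}
\end{defn}

The next proposition is standard; see \cite{DowHart,AviBre,AK}.

\begin{prop}\label{exists}
Some tightly $\sigma$-filtered algebra of cardinality $\mathfrak c$ has an $F$-space as its Stone space.
\end{prop}

\begin{proof}
Let $A$ be a Boolean algebra with Stone space $L$. Call $(X,Y)$ an orthogonal pair if $X,Y\subset A$ are countable and the open sets $U=\bigcup X$ and $V=\bigcup Y$ are disjoint. Given such a pair, consider the compact space
$$L'=\big((L\setminus U)\times\{0\}\big)\cup\big((L\setminus V)\times\{1\}\big).$$
It projects onto $L$, so we may regard $A$ as an algebra of clopen subsets of $L'$. The clopen set $e=(L\setminus V)\times\{1\}$ separates every member of $X$ from every member of $Y$.

The passage from $A$ to $\langle A\cup\{e\}\rangle$ is a step as in Definition~\ref{tight}, with $S=\langle X\cup Y\cup\{e\}\rangle$. Indeed, every $s\in S$ has the form $(r_0\setminus e)\vee(r_1\wedge e)$ with $r_0,r_1\in\langle X\cup Y\rangle$. If $b\in A$ is disjoint from $s$, then $b\wedge r_0\subset U$ and $b\wedge r_1\subset V$ in $L$. By compactness, $b\wedge r_0\leq x$ and $b\wedge r_1\leq y$ for finite joins $x$ and $y$ of members of $X$ and $Y$, respectively. Then $(r_0\setminus x)\vee(r_1\setminus y)\in A\cap S$ separates $s$ from $b$.

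Now start from $\{0,1\}$ and perform $\omega_1$ rounds of $\mathfrak c$ such steps each, taking unions at limits. In each round, treat all orthogonal pairs of the algebra present at its start, and treat $(\emptyset,\emptyset)$, which always adds a new element, $\mathfrak c$ times. This is possible since $\mathfrak c^{\omega}=\mathfrak c$, and the final algebra has cardinality $\mathfrak c$. Each of its orthogonal pairs is present at the start of some round, and so gets separated. As every open $F_\sigma$ subset of a Stone space is a countable union of clopen sets, we obtain an $F$-space.
\end{proof}

\section{The weak Freese--Nation property}

\begin{defn}\label{wfn}
A Boolean algebra $\B$ has the weak Freese--Nation property if there are countable sets $F(a)\subset\B$, for $a\in\B$, such that whenever $a\wedge b=0$, an element of $F(a)\cap F(b)$ separates $a$ from $b$.
\end{defn}

The usual definition asks for an element of $F(a)\cap F(b)$ between $a$ and $b$ whenever $a\leq b$. Replacing $F(a)$ by $F(a)\cup F(1\setminus a)$ turns either version into the other.

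The following lemma is known \cite{Koppelberg,Geschke}. We use the saturated sets of \cite[Section 3]{AK}, and replace the Boolean computations made there by the construction of one ultrafilter.

\begin{lem}\label{tightwfn}
Every tightly $\sigma$-filtered algebra $\B$ has the weak Freese--Nation property.
\end{lem}

\begin{proof}
For $\Gamma\subset\xi$ put $E(\Gamma)=\langle\bigcup_{\alpha\in\Gamma}S_\alpha\rangle$, so that $E(\alpha)=B_\alpha$. Call $\Gamma$ saturated if $R_\alpha\subset E(\Gamma\cap\alpha)$ for all $\alpha\in\Gamma$. Each $R_\alpha$ lies in $E(\Delta)$ for some countable $\Delta\subset\alpha$. Closing off in $\omega$ steps, we therefore find for each $a\in\B$ a countable saturated $\Gamma_a$ with $a\in E(\Gamma_a)$. Set $F(a)=E(\Gamma_a)$.

Let $a\wedge b=0$, and suppose that no element of $C=E(\Gamma_a\cap\Gamma_b)\subset F(a)\cap F(b)$ separates $a$ from $b$. The images of $a$ and $b$ in the Stone space of $C$ are closed and cannot be separated by a clopen set, so they meet. Thus there are ultrafilters $x\ni a$ and $y\ni b$ of $\B$ that agree on $C$. We build an increasing chain of ultrafilters $z_\alpha$ of $B_\alpha$, for $\alpha\leq\xi$, such that
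$$z_\alpha\text{ agrees with $x$ on }E(\Gamma_a\cap\alpha)\text{ and with $y$ on }E(\Gamma_b\cap\alpha).$$
Then $z_\xi$ contains both $a$ and $b$, which is a contradiction.

Start with $z_0=\{1\}$ and take unions at limits. If $\alpha\notin\Gamma_a\cup\Gamma_b$, extend $z_\alpha$ arbitrarily. Otherwise we may assume by symmetry that $\alpha\in\Gamma_a$. By saturation, $z_\alpha$ agrees with $x$ on $R_\alpha$. Hence every $s\in x\cap S_\alpha$ meets every $d\in z_\alpha$: if not, an element of $R_\alpha$ separating $s$ from $d$ would belong to $x$ but not to $z_\alpha$. So $z_\alpha\cup(x\cap S_\alpha)$ extends to an ultrafilter $z_{\alpha+1}$ of $B_{\alpha+1}$, which agrees with $x$ on $S_\alpha$. If also $\alpha\in\Gamma_b$, then $S_\alpha\subset C$, so $z_{\alpha+1}$ agrees with $y$ on $S_\alpha$ as well.
\end{proof}

By an $\omega_2$-chain we mean a strictly increasing sequence of length $\omega_2$. The obstruction below is also known; see \cite{FKS} and \cite[Proposition 2.5]{DowHart}.

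\begin{lem}\label{nochain}
If $\Pw$ has the weak Freese--Nation property, then $\Pw/fin$ has no $\omega_2$-chain.
\end{lem}

\begin{proof}
Let $F$ witness the property, and suppose that $(a_\alpha)_{\alpha<\omega_2}$ are subsets of $\omega$ with $a_\alpha\subset^* a_\beta$ if and only if $\alpha\leq\beta$. For $c\subset\omega$, let $\rho(c)$ be the least $\gamma$ with $c\subset^* a_\gamma$, or $0$ if there is none. Consider the countable sets
$$N_\alpha=\{\rho(c): c\in F(a)\text{ for some finite modification $a$ of $a_\alpha$ or of }\omega\setminus a_\alpha\}.$$
Closing off in $\omega_1$ steps, choose $\beta<\omega_2$ of cofinality $\omega_1$ such that $N_\alpha\subset\beta$ for all $\alpha<\beta$. Then choose $\alpha<\beta$ with $N_\beta\cap\beta\subset\alpha$. It follows that $N_\alpha\cap N_\beta\subset\alpha$.

On the other hand, some $c\in F(a_\alpha\cap a_\beta)\cap F(\omega\setminus a_\beta)$ separates $a_\alpha\cap a_\beta$ from $\omega\setminus a_\beta$. Then $\rho(c)\in N_\alpha\cap N_\beta$, while $a_\alpha\subset^* c\subset a_\beta$ gives $\rho(c)\geq\alpha$. This is a contradiction.
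\end{proof}

\section{Copies of $\ell_\infty$ in $C(\K)$}

In this section $\B$ is any Boolean algebra and $\K$ is its Stone space. The first paragraph of the next proof is the James--Partington blocking argument.

\begin{lem}\label{disjoint}
If $\ell_\infty$ embeds isomorphically into $C(\K)$, then there are points $x_n\in\K$, for $n\in\omega$, and a map $u:\Pw\to\B$ such that
\begin{enumerate}
\item $x_n\in u(a)$ whenever $n\in a$;
\item $u(a)\cap u(b)=\emptyset$ whenever $a\cap b=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T:\ell_\infty\to C(\K)$ be an isomorphic embedding. For infinite $A\subset\omega$, let $\nu(A)$ be the norm of the restriction of $T$ to the sequences supported in $A$. The infimum of these numbers is positive, so after rescaling $T$ we may assume that it equals $9/2$. Fix an infinite $A$ with $\nu(A)<5$ and split it into infinite sets $A_n$, $n\in\omega$. Since $\nu(A_n)>4$, there are $f_n$ in the unit ball of $\ell_\infty$, supported in $A_n$, and $x_n\in\K$ with $(Tf_n)(x_n)>4$.

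For $a\subset\omega$ put $g_a=T(\sum_{n\in a}f_n)$, where the sum is taken coordinatewise. As $\nu(A)<5$, we have
\begin{equation}\label{five}
\|g_a\pm g_b\|<5\qquad\text{whenever }a\cap b=\emptyset.
\end{equation}
Consequently, for $n\in a$,
$$g_a(x_n)=2g_{\{n\}}(x_n)-\big(g_{\{n\}}-g_{a\setminus\{n\}}\big)(x_n)>8-5=3.$$
By compactness, choose a clopen set $u(a)$ with
$$\{x\in\K: g_a(x)\geq3\}\subset u(a)\subset\{x\in\K: g_a(x)>5/2\}.$$
The first inclusion gives (1). The second, together with \eqref{five}, gives (2).
\end{proof}

\begin{thm}\label{transfer}
If $\B$ has the weak Freese--Nation property and $\ell_\infty$ embeds isomorphically into $C(\K)$, then $\Pw$ has the weak Freese--Nation property.
\end{thm}

\begin{proof}
Let $F$ witness the property for $\B$, and take $x_n$ and $u$ from Lemma~\ref{disjoint}. For $c\in\B$ put $\pi(c)=\{n:x_n\in c\}$, and for $a\subset\omega$ put $G(a)=\{\pi(c):c\in F(u(a))\}$. If $a,b\subset\omega$ are disjoint, then so are $u(a)$ and $u(b)$, and some $c\in F(u(a))\cap F(u(b))$ separates $u(a)$ from $u(b)$. By Lemma~\ref{disjoint}(1), the set $\pi(c)\in G(a)\cap G(b)$ separates $a$ from $b$.
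\end{proof}

The two results of Avil\'es and Koszmider now follow.

\begin{thm}\label{notellinfty}
If $\Pw/fin$ has an $\omega_2$-chain and $\B$ is tightly $\sigma$-filtered, then no subspace of $C(\K)$ is isomorphic to $\ell_\infty$.
\end{thm}

\begin{proof}
The algebra $\B$ has the weak Freese--Nation property by Lemma~\ref{tightwfn}, and $\Pw$ does not by Lemma~\ref{nochain}. Apply Theorem~\ref{transfer}.
\end{proof}

\begin{cor}\label{main}
If $\Pw/fin$ has an $\omega_2$-chain, then there is an infinite compact $F$-space $\K$ such that $C(\K)$ is $1$-separably injective and has no subspace isomorphic to $\ell_\infty$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{notellinfty} to the algebra of Proposition~\ref{exists}. Its Stone space is an infinite $F$-space, so $C(\K)$ is $1$-separably injective.
\end{proof}

Martin's axiom with $\mathfrak c>\omega_1$ implies the hypothesis. Indeed, it gives a nonzero strict lower bound for every decreasing sequence of nonzero elements of $\Pw/fin$ of length less than $\omega_2$. So there is a strictly decreasing sequence of length $\omega_2$, and its complements form an $\omega_2$-chain.

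Finally, the chain was used only through Lemma~\ref{nochain}. Thus the conclusions of Theorem~\ref{notellinfty} and Corollary~\ref{main} hold whenever $\Pw$ fails the weak Freese--Nation property.

\end{document}
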